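\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}

\newcommand{\HH}{\mathcal H}
\newcommand{\pr}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\begin{document}

\title{On ordered Ramsey numbers of typically ordered bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a bipartite graph with sides of size at most $n$ and with degrees at most $d$ on one side, ordered so that one side precedes the other. Conlon, Fox, Lee and Sudakov bounded the ordered Ramsey number of $H$ by $n^{O(d)}$. Balko and Grinerov\'a extended this to any number of colors and asked for better lower bounds. We determine the exponent for almost all orderings: it is $O(\log d)$ for every $H$, and $\Omega(\log d)$ for some $H$. With $q$ colors the answer is $(\log d)^{q-1+o(1)}$. (We do not determine the exponent for the worst ordering.)
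\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}

An \emph{ordered graph} is a graph with a linear order on its vertices. Its \emph{ordered Ramsey number}, $r_<(H;q)$, is the least $N$ such that every $q$-coloring of the edges of the complete graph on $[N]$ has a monochromatic copy of $H$ whose vertices appear in the right order. We write $r_<(H)$ when $q=2$. The systematic study of these numbers began with \cite{BCKK} and \cite{CFLS}.

Let $\HH(n,d)$ be the family of bipartite graphs with specified sides $A$ and $B$, each of size at most $n$, in which every vertex of $B$ has degree at most $d$. We always order such a graph by ordering $A$ and $B$ separately and putting $A$ before $B$. The result is $d$-degenerate and has \emph{interval chromatic number} at most two; that is, its vertices split into two intervals, each an independent set. Throughout, $d$ and $q$ are fixed and $n$ is large.

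Without the order, the Ramsey number of any $H\in\HH(n,d)$ is at most $2^{O(d)}n$ (see \cite{Lee,CL}). With it, the best published upper bounds are
\begin{equation}\label{known}
r_<(H)\le n^{O(d)}\qquad\text{and}\qquad r_<(H;q)\le n^{O(dq^2)},
\end{equation}
due to Conlon, Fox, Lee and Sudakov \cite{CFLS} and to Balko and Grinerov\'a \cite{BG}, respectively. Both hold for all $d$-degenerate graphs of interval chromatic number two. In the other direction, there are matchings with $r_<(H)\ge n^{2-o(1)}$ \cite{CFLS,BJV}, and $d$-regular graphs with $r_<(H;q)\ge n^{q/4-o(1)}$ (see \cite{BG}). Neither of these exponents grows with $d$, and the gap is the subject of the following problem.

\begin{prob}[{\cite[Problem 1]{BG}}]\label{prob.BG}
For fixed $d,\chi\ge2$, find better lower bounds on the multicolor ordered Ramsey numbers of $d$-degenerate graphs of interval chromatic number $\chi$.
\end{prob}

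We give such bounds, already for $\chi=2$. We also show that for almost all orderings of the graphs in $\HH(n,d)$ they are essentially the truth, so that the exponents in \eqref{known} are then exponentially too large.

\begin{thm}\label{MT2}
There are absolute constants $c,C>0$ such that the following hold for every $d\ge4$.
\begin{enumerate}
\item[(a)] For every $H\in\HH(n,d)$, all but a $1/n$ fraction of the orderings of $A$ give
\[r_<(H)\le n^{C\log d}\]
for every ordering of $B$.
\item[(b)] There is an $H\in\HH(n,d)$ for which all but an $o(1)$ fraction of the orderings of $B$ give
\[r_<(H)\ge n^{c\log d}\]
for every ordering of $A$.
\end{enumerate}
\end{thm}

\begin{thm}\label{MTq}
For each $q\ge3$ there are $c_q,C_q>0$ such that, for all large enough $d$, both parts of Theorem~\ref{MT2} hold for $r_<(H;q)$, with the exponents in {\rm(a)} and {\rm(b)} replaced by
\[
C_q(\log d)^{q-1}\qquad\text{and}\qquad c_q\left(\frac{\log d}{\log\log d}\right)^{q-1}.
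\]
\end{thm}

\noindent
(The second exponent has the same shape, with $d$ in place of $n$, as the one found by Li \cite{Li} for ordered matchings of unrestricted interval chromatic number.)

\medskip
The upper bounds use only one property of a random ordering: no vertex of $B$ has many neighbors that are close together. Let $h$ be the least positive integer with $2^h\ge|A|$, and identify the ordered set $A$ with an initial segment of $\{0,1\}^h$ in lexicographic order. For distinct $a_1,\dots,a_k\in A$, let $t_i$ be the least $t\ge1$ such that the prefix of $a_i$ of length $t$ is not a prefix of any of $a_1,\dots,a_{i-1}$.

\begin{mydef}\label{def.scattered}
An ordering of $A$ is \emph{scattered} if the neighbors of each $x\in B$ can be listed as $a_1,\dots,a_k$ so that $t_1+\dots+t_k\le5\log n$.
\end{mydef}

Almost all orderings are scattered (Proposition~\ref{P.typical}), so both upper bounds follow from the next statement.

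\begin{thm}\label{UB}
For each $q\ge2$ there is a $C_q$ such that, if $d\ge2$, $H\in\HH(n,d)$ and the ordering of $A$ is scattered, then
\[r_<(H;q)\le n^{C_q(\log d)^{q-1}}.\]
\end{thm}

\noindent\emph{Remark.} Three things are left unsettled. We do not improve \eqref{known} for arbitrary orderings, so we do not close the gap behind Problem~\ref{prob.BG} in the worst case. Our upper bounds need bounded degrees on one side, which is more than degeneracy. And for $q\ge3$ our exponents differ by a power of $\log\log d$.

\medskip
Section~\ref{sec.prelim} passes to matrices, outlines the arguments and proves two facts about scattered orderings. Theorem~\ref{UB} is proved in Sections~\ref{sec.UB} and~\ref{sec.step}, and the lower bounds in Section~\ref{sec.LB}.

\subsection*{Usage}
Logarithms are to base $2$. Every assertion is for $n$ sufficiently large in terms of $d$ and $q$. Within proofs, the constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ may depend on $d$ and $q$. We have not tried to optimize constants.

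\section{Proof preview and preliminaries}\label{sec.prelim}

\subsection*{Matrices}
Let $X$ and $Y$ be ordered sets, whose elements we call \emph{rows} and \emph{columns}, and suppose the entries of $X\times Y$ are $q$-colored. A \emph{copy of $H$ in color $c$} is a pair of strictly increasing maps $f:A\to X$ and $g:B\to Y$ such that $(f(a),g(x))$ has color $c$ for every edge $ax$. The \emph{density} of a color in $X\times Y$ is the proportion of entries of that color.

If every coloring of $[N]\times[N]$ has a monochromatic copy of $H$, then $r_<(H;q)\le2N$, as we see by taking $X$ and $Y$ to be the two halves of $[2N]$. If some coloring of $[N]\times[N]$ has none, then $r_<(H;q)>N$, as we see by giving the edge $uv$, where $u<v$, the color of the entry $(u,v)$. So we work with matrices from now on.

\subsection*{Sketch}
Suppose $q=2$ and blue has density $n^{-\delta}$. Choose the images of $A$ at random, and follow the set of columns available to a given $x\in B$ as its neighbors are revealed. Usually a neighbor removes very little of this set. The exceptions have probability about $n^{-\delta}$ each, so no $x$ meets more than $O(1/\delta)$ of them, however large $d$ is. We can therefore allow each exception to shrink the set by a factor $n^{2\delta}$, at a total cost of $n^{O(1)}$. If exceptions do more damage than this, we find a large submatrix in which red has density at most $n^{-2\delta}$. Starting from $\delta=1/d$, the exponent $\delta$ can double only $O(\log d)$ times.

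The alternative between a greedy embedding and a sparse pair goes back to Erd\H os and Hajnal \cite{EH} and Graham, R\"odl and Ruci\'nski \cite{GRR}, and is also the basis of \eqref{known}. The idea of using the sparse set from one failure to make the next attempt more efficient is due to Sudakov \cite{Sud}, and was applied to ordered graphs in \cite{BMSW}. What we add is the count of exceptional neighbors.

The lower bounds show that all these rounds can be needed. The columns are the leaves of a tree, and each row changes color at random nodes, with a probability that falls quickly with the depth. The order on $B$ forces some $x$ into a subtree where many of its neighbors have just taken the wrong color, and deeper changes are too rare to repair all of them.

\subsection*{Small points}

\begin{prop}\label{P.typical}
For $H\in\HH(n,d)$, a uniformly random ordering of $A$ is scattered with probability at least $1-1/n$.
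\end{prop}

\begin{proof}
Let $m=|A|$. Fix $x\in B$ and a list $a_1,\dots,a_k$ of its neighbors, and reveal their positions in turn. Given the first $i-1$, there are $m-i+1\ge m/i\ge m/d$ equally likely positions for $a_i$. For $1\le t\le h$, at most $d2^{h-t}\le2dm2^{-t}$ of them give $t_i>t$. So conditionally $\pr(t_i>t)\le2d^22^{-t}$ for every $t\ge0$, and
\[
\EE\,2^{t_i/2}\le\sum_{t\ge1}2^{t/2}\cdot2d^22^{-(t-1)}\le10d^2.
\]
By Markov's inequality, $\pr(\sum t_i>5\log n)\le(10d^2)^dn^{-5/2}$. Now sum over $x$.
\end{proof}

The next proposition is our only use of Definition~\ref{def.scattered}. It lets us treat the images of the neighbors of a vertex as independent, at a polynomial cost.

\begin{prop}\label{P.place}
Suppose the ordering of $A$ is scattered and $X$ is an ordered set with $|X|\ge4n^2$. Then there is a random strictly increasing $f:A\to X$ such that, for every $x\in B$, with neighbors $a_1,\dots,a_k$, and all $y_1,\dots,y_k\in X$,
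\[
\pr\big(f(a_i)=y_i\ \ \forall i\in[k]\big)\le n^{10}|X|^{-k}.
\]
\end{prop}

\begin{proof}
Let the variables $U_\alpha$, indexed by the nonempty binary strings $\alpha$ of length at most $h$, be independent and uniform in $[0,1)$. Write $a(t)$ for the $t$th bit of $a$ and $a|t$ for its prefix of length $t$, and set
\[
z(a)=\sum_{t=1}^h4^{-t}\big(2a(t)+U_{a|t}\big)\in[0,1).
\]
If $a<a'$ first differ in position $t$, then
\[
z(a')-z(a)>4^{-t}-3\sum_{s=t+1}^h4^{-s}=4^{-h}\ge1/|X|.
\]
So, identifying $X$ with $\{0,\dots,|X|-1\}$, the map $f(a)=\lfloor z(a)|X|\rfloor$ is strictly increasing.

List the neighbors of $x$ as in Definition~\ref{def.scattered}. The variable $U_{a_i|t_i}$ does not occur in $z(a_1),\dots,z(a_{i-1})$. Given all the other variables, $z(a_i)$ is uniform in an interval of length $4^{-t_i}$, so $f(a_i)$ takes any given value with probability at most $4^{t_i}/|X|$. The product of these bounds is at most $n^{10}|X|^{-k}$.
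\end{proof}

\section{Proof of Theorem~\ref{UB}}\label{sec.UB}

Fix $H$ as in the theorem, and set
\[
K=6^q,\qquad M=13K+2,\qquad\ell=\lfloor\log(13d)\rfloor+1.
\]
The main step is the following lemma, proved in Section~\ref{sec.step}. It says that a color with no copy of $H$ can be made rare at a much smaller cost to the other colors.

\begin{lem}\label{L.step}
Suppose $|X|,|Y|\ge n^M$ and $X\times Y$ has no copy of $H$ in color $c$. Then there are $\delta\in[1/d,13]$, $X'\subseteq X$ and $Y'\subseteq Y$, with $|X'|\ge n^{-M}|X|$ and $|Y'|\ge n^{-M}|Y|$, such that
\begin{enumerate}
\item[(a)] the density of $c$ in $X'\times Y'$ is at most $n^{-K\delta}$, and
\item[(b)] the density of each color in $X'\times Y'$ is at most $n^\delta$ times its density in $X\times Y$.
\end{enumerate}
\end{lem}

We also need to know that this cannot be repeated too often.

\begin{lem}\label{L.seq}
Let $c_1,\dots,c_T\in[q]$ and $\delta_1,\dots,\delta_T\in[1/d,13]$ satisfy
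\begin{equation}\label{recur}
\sum_{s<r<s'}\delta_r\ge(K-1)\delta_s\qquad\text{whenever $s<s'$ and $c_s=c_{s'}$.}
\end{equation}
Then $T\le(2\ell)^{q-1}$.
\end{lem}

\begin{proof}
We show by induction on $k\in[q]$ that if $I\subseteq[T]$ is a nonempty interval on which at most $k$ colors appear, then
\begin{equation}\label{ind}
|I|\le(2\ell)^{k-1}\qquad\text{and}\qquad\sum_{s\in I}\delta_s\le6^{k-1}\max_{s\in I}\delta_s.
\end{equation}
By \eqref{recur}, consecutive colors differ, which settles the case $k=1$.

Let $k\ge2$. Let $s_1$ be the first element of $I$, and let $s_{i+1}$ be the first $s\in I$ after $s_i$ with $\delta_s\ge2\delta_{s_i}$, for as long as there is one. There are at most $\ell$ of these indices. Let $I_i$ consist of the elements of $I$ after $s_i$ and before $s_{i+1}$ (or all those after $s_i$, if $s_i$ is the last). Then $\delta_s<2\delta_{s_i}$ for $s\in I_i$.

The color $c_{s_i}$ does not appear on $I_i$. For if it first did so at $s'$, then at most $k-1$ colors would appear strictly between $s_i$ and $s'$, and induction would give
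\[
\sum_{s_i<r<s'}\delta_r\le2\cdot6^{k-2}\delta_{s_i}<(K-1)\delta_{s_i},
\]
contrary to \eqref{recur}. So induction applies to each $I_i$. It gives $|I|\le\ell\big(1+(2\ell)^{k-2}\big)\le(2\ell)^{k-1}$ and
\[
\sum_{s\in I}\delta_s\le(1+2\cdot6^{k-2})\sum_i\delta_{s_i}\le3\cdot6^{k-2}\cdot2\max_i\delta_{s_i},
\]
which proves \eqref{ind}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{UB}]
Let $T=(2\ell)^{q-1}+1$, and suppose that $|X_0|=|Y_0|=n^{MT}$ and that some coloring of $X_0\times Y_0$ has no monochromatic copy of $H$. For $s=1,\dots,T$, let $c_s$ be a most common color in $X_{s-1}\times Y_{s-1}$, and apply Lemma~\ref{L.step} to this matrix and color to obtain $\delta_s$, $X_s$ and $Y_s$. (The sets are large enough at each application.)

If $s<s'$ and $c_s=c_{s'}$, then the density of this color in $X_{s'-1}\times Y_{s'-1}$ is at least $1/q$. By Lemma~\ref{L.step} it is also at most
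\[
n^{-K\delta_s}\prod_{s<r<s'}n^{\delta_r}.
\]
Since $n^{\delta_s}\ge n^{1/d}\ge q$, this gives \eqref{recur}, and Lemma~\ref{L.seq} contradicts the choice of $T$. Thus $r_<(H;q)\le2n^{MT}$, and $MT+1$ is at most $(\log d)^{q-1}$ times a constant depending only on $q$.
\end{proof}

\section{Proof of Lemma~\ref{L.step}}\label{sec.step}

We assume there are no $\delta,X',Y'$ as in the lemma and find a copy of $H$ in color $c$.

Write $\rho_e$ for the density of the color $e$ in $X\times Y$. Let $Y^*$ be the set of columns in which each color $e$ has density at most $2q\rho_e$. Markov's inequality gives $|Y^*|\ge|Y|/2$, so we may choose disjoint sets $Y_x\subseteq Y^*$ ($x\in B$), each of size at least $|Y|/(4n)$, with $Y_x$ entirely before $Y_{x'}$ whenever $x<x'$.

For a row $y$ and a nonempty $S\subseteq Y^*$, let $\rho_e(y,S)$ be the density of $e$ in $\{y\}\times S$. Let $\delta(y,S)$ be the least positive multiple $\delta$ of $1/d$ for which
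\[
\rho_e(y,S)\le n^\delta\rho_e\qquad\forall e\in[q].
\]
If $y$ is uniform in $X$, then $\EE\rho_e(y,S)\le2q\rho_e$. So for every such $S$ and every nonnegative multiple $u$ of $1/d$,
\begin{equation}\label{tail}
\pr\big(\delta(y,S)>u\big)\le2q^2n^{-u}.
\end{equation}

\begin{claim}\label{C.iid}
Let $x\in B$ and $k\le d$, and let $y_1,\dots,y_k$ be independent uniform rows. With probability $1-O(n^{-12})$, some $v\in Y_x$ has $(y_i,v)$ of color $c$ for all $i\in[k]$.
\end{claim}

\begin{proof}
Set $S_0=Y_x$. For $i=1,\dots,k$, set $\delta_i=\delta(y_i,S_{i-1})$ and proceed as follows.
\begin{enumerate}
\item[(i)] If $\delta_1+\dots+\delta_i>13$, stop.
\item[(ii)] Otherwise, if $\rho_c(y_i,S_{i-1})<n^{-K\delta_i}$, stop.
\item[(iii)] Otherwise, let $S_i$ be the set of $v\in S_{i-1}$ for which $(y_i,v)$ has color $c$.
\end{enumerate}
Every $S_i$ that is defined satisfies
\begin{equation}\label{size}
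|S_i|\ge n^{-K(\delta_1+\dots+\delta_i)}|Y_x|\ge n^{-13K}|Y_x|\ge n^{-M}|Y|.
\end{equation}
In particular it is nonempty, so it is enough to bound the probability of stopping.

Suppose we stop by (i) at step $i$. Then $\sum_{j\le i}(\delta_j-1/d)>12$, so there are nonnegative multiples $u_1,\dots,u_i$ of $1/d$, with sum $12$, such that $\delta_j>u_j$ for every $j\le i$. There are $O(1)$ choices for $i$ and the $u_j$. Since $y_j$ is independent of $S_{j-1}$, the bound \eqref{tail} shows that each choice has probability at most $(2q^2)^dn^{-12}$.

For (ii), condition on $S=S_{i-1}$. Fix one of the $13d$ possible values $\delta\le13$ of $\delta_i$, and let
\[
X'=\{y\in X:\ \delta(y,S)=\delta,\ \rho_c(y,S)<n^{-K\delta}\}.
\]
If $X'$ is nonempty, then $X'\times S$ satisfies (a) and (b) of the lemma, since each of its rows does. By \eqref{size} and our assumption, it follows that $|X'|<n^{-M}|X|\le n^{-12}|X|$. So we stop by (ii) with probability at most $13d^2n^{-12}$.
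\end{proof}

Now choose $f:A\to X$ as in Proposition~\ref{P.place}. For each $x\in B$, the probability that no $v\in Y_x$ has color $c$ in all the rows $f(a)$, $a\in N_H(x)$, is at most $n^{10}$ times the corresponding probability for independent rows. By Claim~\ref{C.iid} it is therefore $O(n^{-2})$. Since $|B|\le n$, some $f$ admits such a column $g(x)\in Y_x$ for every $x$. The map $g$ is increasing by the choice of the sets $Y_x$, so $(f,g)$ is a copy of $H$ in color $c$.\qed

\section{Proof of the lower bounds}\label{sec.LB}

Both lower bounds use colorings of the following kind. Fix a positive integer $D$ and a finite set $\Sigma$ of \emph{states}, neither depending on $n$. Fix also an initial state, a color for each state, and transition probabilities $P_t(\sigma,\sigma')$ for $t\in[D]$, which may depend on $n$. We call these data a \emph{chain}. Set
\[
b=\lfloor n^{1/4}\rfloor,\qquad N=b^D.
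\]
There are $N$ rows, and the columns are the strings in $[b]^D$, in lexicographic order. A \emph{node} is a string over $[b]$ of length at most $D$, so the nodes form a tree with the columns as its leaves.

Each row, independently of the others, gives a state to every node. The root has the initial state, and the children of a node of length $t-1$ and state $\sigma$ receive independent states with law $P_t(\sigma,\cdot)$. The entry $(y,v)$ has the color of the state that $y$ gives to $v$.

\begin{mydef}\label{def.obs}
A chain is \emph{obstructive} if, for every $t\in[D]$, every color $c$ and every state $\sigma$ that can occur at length $t-1$, there are a state $\sigma'$ and an integer $j$ with $4\le j\le d$ such that
\begin{enumerate}
\item[(a)] $P_t(\sigma,\sigma')\ge\frac12n^{-1/(4j)}$, and
\item[(b)] if $j$ distinct rows have state $\sigma'$ at a node $\beta$ of length $t$, then the probability that all of them have color $c$ in some one column below $\beta$ is at most $1/4$.
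\end{enumerate}
\end{mydef}

\begin{prop}\label{P.chain}
If there is a chain that is obstructive for all large $n$, then for some $H\in\HH(n,d)$, all but an $o(1)$ fraction of the orderings of $B$ give $r_<(H;q)>b^D$ for every ordering of $A$.
\end{prop}

\begin{proof}
Let $|A|=m=\lceil n^{1/8}\rceil$, and let $B=[n]$ with its natural order. Give each $x\in B$ a uniformly random sequence $\mathbf a_x\in A^d$, independently, and join $x$ to the terms of $\mathbf a_x$. Color the matrix using the chain, independently of this graph. We show that with probability $1-o(1)$ there is no monochromatic copy $(f,g)$, even if $f$ is only required to be injective. Since the law of the random graph is invariant under permutations of $B$, averaging then gives the proposition.

Suppose $(f,g)$ is such a copy, in color $c$. Call a node \emph{heavy} if it is a prefix of $g(x)$ for at least $\sqrt n$ vertices $x$. The root is heavy and no column is. A given node is the longest heavy prefix of $g(x)$ for at most $b\sqrt n\le n^{3/4}$ vertices $x$, so there are at least $n^{1/4}$ heavy nodes. Since $n^{1/4}/D\ge m>1$, there are $m$ heavy nodes $\beta_1,\dots,\beta_m$ of a common length $t\ge1$. As $g$ is increasing, there are also disjoint intervals $I_1,\dots,I_m\subseteq B$, each of size $\lceil\sqrt n\rceil$, with $g(I_i)$ below $\beta_i$. So each of the following events occurs.
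\begin{quote}
$E_i$: for every $x\in I_i$, some column below $\beta_i$ has color $c$ in all the rows $f(a)$ with $a$ a term of $\mathbf a_x$.
\end{quote}

There are at most $qD(N^2n)^m$ choices for $c$, $t$, $f$ and the pairs $(\beta_i,I_i)$. Fix one, and condition on the states of all nodes of length less than $t$. Then $E_1,\dots,E_m$ are independent, since they depend on disjoint subtrees and disjoint intervals of $B$. We will show that
\begin{equation}\label{Ei}
\pr(E_i)\le\exp\big(-\Omega(n^{1/16})\big).
\end{equation}
As $N$ is polynomial in $n$, the union bound then finishes the proof.

Write $\beta=\beta_i$. Some state $\sigma$ is given to the parent of $\beta$ by at least $m/|\Sigma|$ of the rows in $f(A)$. Take $\sigma'$ and $j$ from Definition~\ref{def.obs}. Let $W$ be the set of $a\in A$ for which the row $f(a)$ has state $\sigma$ at the parent of $\beta$ and state $\sigma'$ at $\beta$. By (a) and Chernoff's bound, except with probability $\exp(-\Omega(n^{1/16}))$,
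\begin{equation}\label{W}
|W|\ge\frac{m\,n^{-1/(4j)}}{4|\Sigma|}=\Omega(n^{1/16}).
\end{equation}

Condition on such a $W$. Call a sequence in $W^j$ \emph{repairable} if the corresponding rows all have color $c$ in some one column below $\beta$, and let $\varphi$ be the proportion of $W^j$ that is repairable. By (b), $\EE\varphi\le1/4+j^2/|W|$, where the second term accounts for sequences with a repetition. The rows behave independently below $\beta$, and changing one of them changes $\varphi$ by at most $j/|W|$. So the bounded differences inequality \cite{McD} gives $\varphi\le1/2$, except with probability $\exp(-\Omega(|W|))$.

Finally, fix a coloring for which \eqref{W} holds and $\varphi\le1/2$. Independently for each $x\in I_i$, the first $j$ terms of $\mathbf a_x$ form a sequence in $W^j$ that is not repairable with probability at least
\[
\tfrac12(|W|/m)^j=\Omega(n^{-1/4}).
\]
If this happens for even one $x\in I_i$, then $E_i$ fails. Since $|I_i|\ge\sqrt n$, the probability that it happens for none is $\exp(-\Omega(n^{1/4}))$. This proves \eqref{Ei}.
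\end{proof}

\subsection*{Two colors}

\begin{proof}[Proof of Theorem~\ref{MT2}(b)]
Let $D=\lfloor(\log d)/2\rfloor$, and for $t\in[D]$ set
\[
j_t=4^{D+1-t},\qquad p_t=n^{-1/(4j_t)},
\]
noting that $4\le j_t\le d$. The states are the two colors, and at length $t$ the state switches with probability $p_t$.

Given $t$, $c$ and $\sigma$, take $j=j_t$ and let $\sigma'$ be the color other than $c$. Then (a) holds, since $P_t(\sigma,\sigma')$ is $p_t$ or $1-p_t$.

For (b), suppose the $j$ rows all have color $c$ in a column $v$ below $\beta$. Each of them switches at some prefix of $v$ longer than $\beta$. Since $\sum_{s=1}^{D-t}2^{-s}<1$, there is an $s\in[D-t]$ such that at least $j2^{-s}$ of them switch at the prefix of length $t+s$. There are $b^s$ nodes of this length below $\beta$, and $p_{t+s}=n^{-4^s/(4j)}$. So the probability in (b) is at most
\[
\sum_{s=1}^{D-t}b^s\,2^j\,p_{t+s}^{\,j2^{-s}}\le2^j\sum_{s=1}^{D-t}n^{(s-2^s)/4}\le D\,2^d\,n^{-1/4}.
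\]
Thus the chain is obstructive. Proposition~\ref{P.chain} now applies, and $b^D\ge n^{D/5}\ge n^{(\log d)/20}$.
\end{proof}

\subsection*{More colors}
Here the states lie along a path, and a row can return to a color only by making a move much less likely than the one by which it left.

\begin{lem}\label{L.path}
Let $q\ge1$, $L\ge0$ and $D=\binom{L+q-1}{q-1}-1$. There are $c_0,\dots,c_D\in[q]$ and $\lambda_0,\dots,\lambda_{D-1}\in[L]$ such that, whenever $s<s'$ and $c_s=c_{s'}$, some $r$ with $s<r<s'$ has $\lambda_r>\lambda_s$.
\end{lem}

\begin{proof}
Think of $\lambda_r$ as a label on the edge from $r$ to $r+1$. If $q=1$ or $L=0$, the path is a single vertex. Otherwise take a path for $(q,L-1)$, with last color $c$ say. Follow it by an edge labeled $L$, and then by a path for $(q-1,L)$ that uses the colors other than $c$. Pascal's identity gives the right number of vertices.

The last vertex of the first path has a color that never recurs. Any earlier vertex $s$ has $\lambda_s<L$, and the new edge lies between it and the second path. All other pairs $s,s'$ are covered by induction.
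\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{MTq}]
Apply Lemma~\ref{L.path} with $L=\lfloor\log d/(q\log\log d)\rfloor$, and set
\[
j_\lambda=4(D+1)^{L-\lambda}\qquad(0\le\lambda\le L).
\]
For large $d$ we have $D+1\le(L+1)^{q-1}\le(\log d)^{q-1}$, so $4\le j_\lambda\le4d^{(q-1)/q}\le d$.

The states are $0,\dots,D$, the initial state is $0$, and the state $s$ has color $c_s$. From a state $s<D$ the chain moves to $s+1$ with probability $n^{-1/(4j_{\lambda_s})}$, and otherwise it stays at $s$. The state $D$ is absorbing.

Let $t\in[D]$, let $c$ be a color, and let $s$ be a state that can occur at length $t-1$, so that $s<D$. If $c\ne c_s$, take $\sigma'=s$ and $\lambda=0$. If $c=c_s$, take $\sigma'=s+1$ and $\lambda=\lambda_s$. In either case (a) holds with $j=j_\lambda$.

A row that starts from $\sigma'$ and ends with color $c$ must cross an edge with label greater than $\lambda$. (In the first case it must cross some edge, and in the second this is Lemma~\ref{L.path}.) At any one step, such a crossing has probability at most $n^{-(D+1)/(4j)}$. Summing over the columns, the probability in (b) is at most
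\[
b^D\big(D\,n^{-(D+1)/(4j)}\big)^j\le D^d\,n^{-1/4}.
\]
So the chain is obstructive, and Proposition~\ref{P.chain} gives $r_<(H;q)>n^{D/5}$. Since $D+1\ge L^{q-1}/(q-1)!$, this is the required bound.
\end{proof}

\end{document}
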